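\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
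\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\svect}{\mathrm{sVec}}
\newcommand{\rep}{\mathrm{Rep}}
\newcommand{\srep}{\mathrm{sRep}}
\newcommand{\ver}{\mathrm{Ver}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\gr}{gr}

\title{Classification of symmetric fusion categories over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
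We classify symmetric fusion categories over an arbitrary field. In characteristic zero they correspond to Galois-graded super groups. This proves the existence part of a conjecture of Huang, Xu and Zhang and corrects its uniqueness part. In characteristic $p$ a complete invariant has three more entries: a finite abelian $p$-group, a cohomology class which vanishes over perfect fields, and a linearly reductive Lie algebra in the Verlinde category. We show that the Lie algebra is defined over $\Fpb$, and we list the possibilities for $p\le 7$. The classification is therefore explicit over every field of characteristic $0,2,3,5$ or $7$.
\end{abstract}

\tableofcontents

\section{Introduction}

The charges of a quantum system with finite symmetry can be superposed, fused and exchanged, and these operations make them into a symmetric fusion category. Over $\Cb$, Deligne's theorem \cite{Del90,Del02} recovers the symmetry from this category. It is a finite group $G$ with a central element $z$ satisfying $z^2=e$, the fermion parity. Anti-unitary symmetries reduce the scalars to $\Rb$ and give a grading $s\colon G\to\Gal(\Cb/\Rb)$. Huang, Xu and Zhang \cite{HXZ26} proved that nothing else happens over $\Rb$: each symmetric fusion category consists of the semi-linear super representations of such a triple $(G,z,s)$.

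Their construction makes sense for any finite Galois extension $E/F$ and gives a category $\srep_{E/F}(G,z,s)$. They conjecture \cite[Section 6.5]{HXZ26} that in characteristic zero every symmetric fusion category has this form, for a unique tuple $(E,F,G,z,s)$. In this paper we treat all fields, including imperfect ones.

In characteristic $p>0$ there are three further sources of examples. The first is the category $\vect[A]$ of vector spaces graded by an abelian $p$-group $A$, which has no underlying finite group of symmetries. The second is the Brauer group, whose $p$-torsion can twist $\vect[A]$ when the field is imperfect. The third appears for $p\ge5$, where super vector spaces must be replaced by the Verlinde category $\ver_p$ \cite{Ost20}. Every linearly reductive Lie algebra $\fg$ in its even part $\ver_p^+$ has a symmetric fusion category $\CD(\fg)$ of representations. We show that there are no other sources.

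The endomorphisms of the unit of a symmetric fusion category over $\bk$ form a finite separable extension $F$ of $\bk$, and the category is $F$-linear. We fix $F$ and call such categories \emph{central} over $F$. Let $F_s$ be a separable closure and $\Gamma=\Gal(F_s/F)$. A \emph{symmetry datum} $\fd=(G,z,s,A,\alpha,\fg)$ consists of
\begin{itemize}
\item a profinite group $G$ and a surjection $s\colon G\to\Gamma$ with finite kernel of order invertible in $F$;
\item a finite abelian $p$-group $A$ with a $G$-action, and a class $\alpha\in H^1(G,\Ext^1_\Zb(A,F_s^\times))$;
\item a linearly reductive Lie algebra $\fg$ in $\ver_p^+$ over $F_s$ with a semi-linear $G$-action;
\item a central element $z\in G$ with $s(z)=e$ and $z^2=e$, acting trivially on $A$ and $\fg$.
\end{itemize}
In characteristic zero $A$ and $\fg$ vanish. We attach to $\fd$ a category $\CC(\fd)$ of $\alpha$-twisted semi-linear super representations of $G$ in $\vect[A]\boxtimes\CD(\fg)$.

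\begin{mainthm}[Theorem \ref{thm_main}]
For every field $F$, the assignment $\fd\mapsto\CC(\fd)$ is a bijection from isomorphism classes of symmetry data to equivalence classes of central symmetric fusion categories over $F$.
\end{mainthm}

The real classification of \cite{HXZ26} is the case $F\in\{\Rb,\Cb\}$. In characteristic zero we obtain the existence part of their conjecture. The uniqueness part fails, even if $E$ is required to be minimal (Example \ref{expl_nonunique}). It becomes true after pulling $G$ back to $\Gamma$.

The proof has two halves. The first takes place over a closed field, where we decompose the automorphism group scheme of a fiber functor. Write $D(A)$ for the diagonalizable group scheme with character group $A$.

\begin{mainthm}[Theorem \ref{thm_closed} and Proposition \ref{prop_rigid}]
Over an algebraically closed field of characteristic $p>0$, the automorphism group scheme of the fiber functor of a symmetric fusion category is $(D(A)\times\exp\fg)\rtimes K$. Here $A$ is a finite abelian $p$-group, $\fg$ is a linearly reductive Lie algebra in $\ver_p^+$, and $K$ is a finite group of order prime to $p$. Over any separably closed field, such a Lie algebra and all its automorphisms are defined over $\Fpb$.
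\end{mainthm}

The second half is descent, first along purely inseparable extensions and then along Galois extensions. In small characteristic we can also list the Lie algebras.

\begin{mainthm}[Corollary \ref{cor_small}]
In characteristic $0$, $2$ and $3$ we have $\fg=0$. In characteristic $5$, the entry $\fg$ amounts to a finite $G$-set. In characteristic $7$, it amounts to two finite $G$-sets, the second equipped with a fixed-point-free equivariant involution.
\end{mainthm}

For $p\ge11$ we do not list the simple linearly reductive Lie algebras over $\Fpb$. Theorems A and B reduce the classification over every field of characteristic $p$ to this list and the automorphism groups of its members. The list conjectured by Coulembier, Etingof and Ostrik \cite[Conjecture 4.1]{CEO24a} is incomplete, by a counterexample of Newton for $p=29$ \cite{New26}.

Several parts of this picture have precedents. In characteristic zero, Theorem A needs only Deligne's theorem and the descent theory of Etingof and Gelaki \cite{EG12}. For $z=e$ it is then the finite case of the description of Tannakian categories by gerbes \cite{Del90,LR87}. Linearly reductive finite group schemes in $\vect$ and $\svect$ are described in \cite{DG70,AOV08,Mas12}. The shape of the decomposition in Theorem B is the one foreseen in \cite{CEO24a}. According to that paper, the classification over algebraically closed fields was known for $p=2,3$, announced for $p=5$, and open for $p\ge7$. Our de Rham computation follows Etingof and Hu \cite{EH26}, who determined the cohomology of linearly reductive Lie algebras in $\ver_p^+$. We apply their method to group schemes in all of $\ver_p$, where it excludes odd summands and shows that trivial summands are central.

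\medskip
Section \ref{sec_prelim} collects the results that we quote. Section \ref{sec_closed} treats algebraically closed fields, and Section \ref{sec_descent} treats descent. In Section \ref{sec_data} we construct the categories $\CC(\fd)$. In Section \ref{sec_main} we prove the classification and derive its explicit forms.

\section{Preliminaries}\label{sec_prelim}

Throughout, $p\ge0$ is the characteristic of the base field, and $\bar E$ is an algebraic closure of a field $E$.

\subsection{Fusion categories}

As in \cite{HXZ26}, a \emph{fusion category} over $\bk$ is a rigid monoidal $\bk$-linear category with simple unit, whose underlying category is that of finite-dimensional modules over a separable $\bk$-algebra. A symmetric fusion category $\CC$ is linear over the finite separable extension $F=\End(\one)$ of $\bk$. A $\bk$-linear equivalence is an $F$-linear equivalence composed with transport along a $\bk$-isomorphism of these fields. So it suffices to classify \emph{central} categories over $F$, meaning those with $\End(\one)=F$.

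For an extension $L/F$, let $\CC_L$ be the idempotent completion of the category with morphism spaces $\Hom(X,Y)\otimes_FL$. It is a central symmetric fusion category over $L$. If $L/F$ is finite, it is the category of $L$-modules in $\CC$. We use the following facts without comment.
\begin{itemize}
\item A linear functor is an equivalence if it becomes one after extension of scalars.
\item Finitely many objects, morphisms and monoidal functors defined over an algebraic extension are defined over a finite subextension.
\item Over $F_s$, simple objects have only scalar endomorphisms. Hence $\CC_{F_s}$ and $\CC_{\bar F}$ have the same simple objects and the same fusion subcategories.
\end{itemize}
We write $\CC_B$ for the category of modules over a commutative algebra $B\in\CC$, and $\CX^G$ for the equivariantization of an action of $G$ on $\CX$.

\subsection{The Verlinde category}

For $p>0$, the category $\ver_p$ is the semisimplification of $\rep(\Zb/p)$. It is defined over $\Fp$, and we write $\ver_p(E)$ when the field matters. Its simple objects are $\one=L_1,\dots,L_{p-1}$. Those with odd index span a fusion subcategory $\ver_p^+$. We have $\ver_2=\vect$. For odd $p$ we have $\ver_p=\ver_p^+\boxtimes\svect$, with odd line $L_{p-1}$. We put $\ver_0=\svect$ and $\ver_0^+=\vect$. An object $X$ is \emph{invariantless} if $\Hom(\one,X)=0$.

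By \cite[Proposition 2.4]{EOV17} and \cite[Proposition 5.1]{Eti18},
\begin{equation}\label{eq_powers}
S^iL_m=0\quad(m\ge2,\ i>p-m),\qquad \textstyle\bigwedge^jL_m=0\quad(m\le p-2,\ j>m),
\end{equation}
and the top powers $S^{p-m}L_m$ and $\bigwedge^mL_m$ are invertible.

Let $\CO$ be a commutative algebra in $\ver_p$, and let $J$ be the ideal generated by its nontrivial simple subobjects. Then $J$ is nilpotent by \eqref{eq_powers}, and $\CO_\cl=\CO/J$ is the largest quotient algebra lying in $\vect$. Its formation commutes with tensor products and with extension of scalars. For $p>0$ we have
\begin{equation}\label{eq_frob}
y^p=0\quad\text{for all }y\in\Hom(\one,J).
\end{equation}
Indeed, $y$ is a sum of elements factoring through $\CO\otimes L_m$ with $m\ge2$, and $S^pL_m=0$.

A \emph{fiber functor} is a linear symmetric monoidal functor to $\ver_p$ over the same field.

\begin{thm}[{\cite{Del02}, \cite[Theorem 1.5]{Ost20}, \cite[Theorem 2.6]{EOV17}}]\label{thm_fiber}
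A symmetric fusion category over an algebraically closed field has a fiber functor, unique up to monoidal isomorphism. For $p=0$ the category is $\srep(K,z)$ for a finite group $K$ and a central element $z$ with $z^2=e$.
\end{thm}

\subsection{Group schemes and reconstruction}

A \emph{finite group scheme} $H$ in $\ver_p$ is given by a commutative Hopf algebra $\CO(H)\in\ver_p$. Let $\fm$ be its augmentation ideal. The Lie algebra $\Lie H=(\fm/\fm^2)^*$ is the primitive part of $\CO(H)^*$. The quotient $\CO(H)_\cl$ defines an ordinary subgroup scheme $H_\cl$. We call $H$ \emph{connected} if $\fm$ is nilpotent. Over an algebraically closed field, $H$ is \emph{linearly reductive} if the category $\rep(H)$ of comodules in $\ver_p$ is semisimple.

For fiber functors $\omega_1,\omega_2$, the coend $\CO(\omega_1,\omega_2)=\int^X\omega_2(X)^*\otimes\omega_1(X)$ is a commutative algebra which represents the monoidal isomorphisms $\omega_1\to\omega_2$ \cite[\S8]{Del90}. Over a separably closed field it is a direct sum over the simple objects $X$. The Hopf algebra $\CO(\omega,\omega)$ defines the group scheme $\underline{\Aut}^\otimes(\omega)$.

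The group scheme $\pi=\underline{\Aut}^\otimes(\mathrm{id}_{\ver_p})$ acts canonically on every object of $\ver_p$. For $p\ne2$ it is $\pi_+\times\Zb/2$, where $\Zb/2$ acts by parity. For $p\le3$ the factor $\pi_+$ is trivial. For $p\ge5$ it is connected, with Lie algebra $\fs=\mathfrak{sl}(L_2)\simeq L_3$ \cite[Theorem 4.9]{Ven22}, and $\fs$ acts nontrivially on $L_m$ for $2\le m\le p-2$. Given $\phi\colon\pi\to H$, let $\rep(H,\phi)$ consist of the representations on which $\pi$ acts canonically through $\phi$.

\begin{thm}[{\cite[8.17]{Del90}, \cite[Theorem 4.2.1]{CEO24b}}]\label{thm_reconstruction}
Over an algebraically closed field, a fiber functor $\omega$ on $\CC$ induces an equivalence $\CC\simeq\rep(H,\phi)$. Here $H=\underline{\Aut}^\otimes(\omega)$, and conjugation through $\phi$ is the canonical action of $\pi$ on $\CO(H)$. Conversely, every pair $(H,\phi)$ with this property is recovered in this way from the forgetful functor on $\rep(H,\phi)$.
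\end{thm}

If $\CC$ is a fusion category, then $\CO(H)$ is a direct sum of matrix coalgebras, so $H$ is linearly reductive.

\begin{lem}\label{lem_subgroup}
A closed subgroup scheme of a linearly reductive finite group scheme is linearly reductive.
\end{lem}

\begin{proof}
Restriction is a surjective tensor functor between finite tensor categories. It preserves projective objects by \cite[Theorem 2.5]{EO04}, so the unit of the target is projective.
\end{proof}

\begin{thm}[{Nagata \cite[IV, \S3, 3.6]{DG70}, Masuoka \cite{Mas12}}]\label{thm_Nagata}
Over an algebraically closed field of characteristic $p>0$, a connected linearly reductive finite group scheme in $\vect$, or in $\svect$ if $p>2$, is $D(A)$ for a finite abelian $p$-group $A$.
\end{thm}

\section{Symmetric fusion categories over algebraically closed fields}\label{sec_closed}

In this section $\bk$ is algebraically closed. We assume $p\ge5$ in Sections \ref{sec_connected} and \ref{sec_rigid}.

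\subsection{Connected group schemes and Lie algebras}\label{sec_connected}

Put $R_1=\bk[y]/(y^p)$ and $R_m=S(L_m)$ for $m\ge2$. These are graded Hopf algebras generated by primitives of degree one. A connected finite group scheme has \emph{height one} if $y^p=0$ for all $y\in\Hom(\one,\fm)$. By \eqref{eq_frob}, this is automatic when its Lie algebra is invariantless.

\begin{lem}\label{lem_height_one}
The primitives of $R=\bigotimes_iR_{m_i}$ lie in degree one. If $N$ has height one and $\fm/\fm^2\simeq\bigoplus_iL_{m_i}$, then every splitting $\fm/\fm^2\to\fm$ induces an algebra isomorphism $R\simeq\CO(N)$.
\end{lem}

\begin{proof}
Each $R_m$ lives in degrees less than $p$. In degree $n$, the $(1,n-1)$ component of the coproduct followed by the product is multiplication by $n$. So the primitives of $R_m$ have degree one. The same holds for $R$, since the primitives of a tensor product are the sum of those of the factors.

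The map $R\to\CO(N)$ is surjective by Nakayama's lemma. It induces a map of graded Hopf algebras $R\to\gr\CO(N)$ which is bijective in degree one. The lowest nonzero component of its kernel would be primitive, so the kernel is zero.
\end{proof}

Let $\fa$ be an invariantless Lie algebra in $\ver_p^+$. The PBW theorem \cite[Theorem 6.6]{Eti18} gives $\gr U(\fa)=S(\fa)$. So $U(\fa)$ has finite length, and its primitive part is $\fa$. The dual $U(\fa)^*$ defines a connected group scheme $\exp\fa$ with Lie algebra $\fa$, and $\CO(\exp\fa)\simeq S(\fa^*)$ by Lemma \ref{lem_height_one}. Its representations are the $\fa$-modules. An embedding $\fa\to\Lie H$ extends to a homomorphism $\exp\fa\to H$, which is a closed embedding by Nakayama's lemma.

\begin{defn}
A Lie algebra $\fg$ in $\ver_p^+(E)$, over any field $E$, is \emph{linearly reductive} if it is invariantless and all $\fg_{\bar E}$-modules in $\ver_p^+(\bar E)$ are semisimple. For $p\in\{0,2,3\}$ the only such Lie algebra is $0$.
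\end{defn}

For $p\ge5$ the first condition follows from the second \cite{EH26}, but we shall not need this. The next proof combines the method of \cite{EH26} with the classical argument on bi-invariant forms \cite{CE48}.

\begin{prop}\label{prop_deRham}
Let $N$ be a linearly reductive group scheme of height one in $\ver_p$, and suppose that $\fh=\Lie N\simeq\bigoplus_iL_{m_i}$ has no summand $L_{p-1}$. Then every $m_i$ is odd, and there are isomorphisms of graded objects
\[
\textstyle(\bigwedge^\bullet\fh^*)^N\simeq H^\bullet_{\mathrm{dR}}(N)\simeq\bigotimes_i\bigl(\one\oplus\one[-m_i]\bigr).
\]
\end{prop}

\begin{proof}
The inversion $\iota$ is an involution of $\CO(N)$ which acts as $-1$ on $\fm/\fm^2$. Choose an $\iota$-equivariant splitting in Lemma \ref{lem_height_one}. The de Rham complex of $N$ becomes $\Omega^\bullet=\bigotimes_i\Omega^\bullet(R_{m_i})$. Give the generators and their differentials weight one. Then $\iota$ acts as $(-1)^w$ in weight $w$.

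The cohomology of $\Omega^\bullet(R_1)$ has the basis $1$, $y^{p-1}dy$. For $2\le m\le p-2$ we have $\Omega^\bullet(R_m)=S(L_m)\otimes\bigwedge L_m$, with weights from $0$ to $p$ by \eqref{eq_powers}. Contraction with the Euler vector field shows that the weights $0<w<p$ are acyclic. The part of weight $p$ is the single invertible object $S^{p-m}L_m\otimes\bigwedge^mL_m$. Hence
\begin{equation}\label{eq_deRham}
\textstyle H^\bullet_{\mathrm{dR}}(N)=\bigotimes_i\bigl(\one\oplus I_i[-m_i]\bigr),
\end{equation}
where $I_i$ is invertible and has weight $p$. In particular $H^0_{\mathrm{dR}}(N)=\one$, and $\iota$ acts on each $I_i$ as $-1$.

Let $Q=N\times N$ act on $N$ by two-sided translation. The coaction on $\Omega^\bullet$ is the pullback $\Omega^\bullet\to\Omega^\bullet(Q)\otimes\Omega^\bullet$ followed by the projection $\Omega^\bullet(Q)\to\CO(Q)$. By the K\"unneth formula, the coaction on cohomology takes values in $H^0_{\mathrm{dR}}(Q)\otimes H^\bullet_{\mathrm{dR}}(N)$. Since $H^0_{\mathrm{dR}}(Q)=\one$, it is trivial. Taking $Q$-invariants is exact, so the bi-invariant forms compute $H^\bullet_{\mathrm{dR}}(N)$.

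Evaluation at the identity identifies the bi-invariant $n$-forms with $(\bigwedge^n\fh^*)^N$. The inversion preserves these forms and acts on them as $(-1)^n$. As it commutes with $d$, the differential vanishes on them. This gives the first isomorphism, and shows that $\iota$ acts on $H^n_{\mathrm{dR}}(N)$ as $(-1)^n$. Comparing with \eqref{eq_deRham}, we get $(-1)^{m_i}=-1$. Finally, $I_i$ is now an invertible object of $\ver_p^+$, so $I_i\simeq\one$.
\end{proof}

The following consequence is part of \cite[Theorem 1.1]{EH26}. The Chevalley--Eilenberg cohomology groups in it are objects of $\ver_p^+$.

\begin{cor}\label{cor_Whitehead}
Let $\fg$ be linearly reductive. Then its center is zero, and $H^1(\fg,V)=H^2(\fg,V)=0$ for every module $V$. The invariant $3$-forms are closed and form the object $\one^{\oplus r}$, where $r$ is the multiplicity of $L_3$ in $\fg$.
\end{cor}

\begin{proof}
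Apply Proposition \ref{prop_deRham} to $N=\exp\fg$, for which all $m_i\ge3$. Degree one gives $(\fg^*)^\fg=0$, so $\fg^\fg=0$ by semisimplicity. Degree three gives the last claim. The de Rham complex is the Chevalley--Eilenberg complex with coefficients in $\CO(N)$. Every $V$ is a direct summand of $\CO(N)\otimes X$ for a trivial module $X$, which gives the vanishing.
\end{proof}

\begin{prop}\label{prop_connected}
Every connected linearly reductive finite group scheme $H$ in $\ver_p$ is isomorphic to $D(A)\times\exp\fg$, where $A$ is a finite abelian $p$-group and $\fg$ is a linearly reductive Lie algebra in $\ver_p^+$.
\end{prop}

\begin{proof}
Let $\fh=\Lie H$. The largest quotient of $\CO(H)$ lying in $\svect$ defines a subgroup scheme. Its Lie algebra is the largest subobject of $\fh$ lying in $\svect$. By Lemma \ref{lem_subgroup} and Theorem \ref{thm_Nagata}, this subgroup equals $H_\cl=D(A)$. So $\fh$ has no summand $L_{p-1}$.

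By \eqref{eq_frob}, the map $y\mapsto y^p$ on $\Hom(\one,\CO)$ factors through $\CO_\cl$, naturally in $\CO$. So the $p$-th powers form a Hopf subalgebra of $\CO(H)$. The kernel $N$ of the corresponding homomorphism has height one and Lie algebra $\fh$, and it is linearly reductive by Lemma \ref{lem_subgroup}. Proposition \ref{prop_deRham} gives $\fh\in\ver_p^+$ and $(\fh^*)^N\simeq\one^{\oplus t}$, where $t=\dim\Hom(\one,\fh)$. By semisimplicity, $\fh=\fh^N\oplus\fg$ as an $N$-module, with $\fh^N\simeq\one^{\oplus t}$. Thus $\fh^N=\Lie D(A)$, and the ideal $\fg$ is the sum of the nontrivial isotypic components of $\fh$. It is linearly reductive because $\exp\fg\subset H$.

The adjoint action of $D(A)$ preserves isotypic components, so it gives an $A$-grading of the Lie algebra $\fg$. Suppose that the degrees which occur generate a subgroup $A'\neq0$. A nonzero homomorphism $A'\to\Fp$ then defines a nonzero derivation of $\fg$. But $H^1(\fg,\fg)=0$, so every derivation $\fg\to\fg$ comes from $\Hom(\one,\fg)=0$. Hence $D(A)$ centralizes $\fg$, and therefore $\exp\fg$.

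Multiplication $D(A)\times\exp\fg\to H$ is thus a homomorphism, and it is bijective on Lie algebras. So $\CO(H)\to\bk[A]\otimes S(\fg^*)$ is surjective. Conversely, lift $\fg^*$ to a subobject $W\subset\fm$. The algebra $\CO(H)/(W)$ is generated by trivial subobjects, so it equals $\CO(H)_\cl=\bk[A]$. By Nakayama's lemma, the object $\CO(H)$ is a quotient of $\bk[A]\otimes S(W)$. Comparing lengths finishes the proof.
\end{proof}

\subsection{The structure theorem}

Let $\fg$ be linearly reductive over a field $E$, with $p\ge5$. The canonical action of $\fs$ on $\fg$ is by derivations. By Corollary \ref{cor_Whitehead}, it is the adjoint action through a unique homomorphism $\phi_\fg\colon\fs\to\fg$. Thus $\fg$ is a based Lie algebra in the sense of \cite{New26}, and every isomorphism, linear or semi-linear, respects $\phi_\fg$.

\begin{defn}
Let $\CD(\fg)$ be the category of $\fg$-modules in $\ver_p^+(E)$ on which $\fs$ acts canonically through $\phi_\fg$. In every characteristic we put $\CD(0)=\vect$. For a finite abelian $p$-group $A$, with $A=0$ if $p=0$, put
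\[
\CX(A,\fg)=\vect_E[A]\boxtimes\CD(\fg),
\]
where $\vect_E[A]$ has trivial associator and braiding.
\end{defn}

These are central symmetric fusion categories over $E$, since they become so over $\bar E$. By Theorem \ref{thm_reconstruction}, the forgetful functor of $\CX(A,\fg)$ has automorphism group scheme $D(A)\times\exp\fg$.

We call a symmetric fusion category over $\bk$ \emph{even} if its fiber functor takes values in $\ver_p^+$. Over a general field, we call it even if it becomes so over the algebraic closure.

\begin{thm}\label{thm_closed}
Let $\CC$ be a symmetric fusion category over $\bk$, in any characteristic, with fiber functor $\omega$. Then
\[
H=\underline{\Aut}^\otimes(\omega)\simeq(D(A)\times\exp\fg)\rtimes K,
\]
with $A$ and $\fg$ as above and $K$ a finite group of order invertible in $\bk$. Moreover:
\begin{enumerate}[(1)]
\item There is a monoidal automorphism $\zeta$ of $\mathrm{id}_\CC$ such that $\omega(\zeta_X)$ is the parity automorphism of $\omega(X)$. For $p=2$ we take $\zeta=1$.
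\item If $\CC$ is even, then $\rep(K)$ is the largest fusion subcategory of $\CC$ equivalent to the representation category of a finite group. The algebra $B=\fun(K,\bk)\in\rep(K)$ satisfies $\CC_B\simeq\CX(A,\fg)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $p=0$ this is Theorem \ref{thm_fiber}. Let $p>0$ and $K=H_\cl(\bk)$. The primitive idempotents of $\CO(H)_\cl$ lift to $\CO(H)$. They decompose $H$ into the translates by $K$ of its identity component $H^\circ$, so $H=H^\circ\rtimes K$. Both factors are linearly reductive by Lemma \ref{lem_subgroup}, and in particular $p\nmid|K|$. We get $H^\circ=D(A)\times\exp\fg$ from Proposition \ref{prop_connected}, or from Theorem \ref{thm_Nagata} if $p\le3$.

It follows that $\CO(H)\in\ver_p^+$. The image in $K$ of the parity element of $\pi$ acts on $\CO(H)$ by parity, hence trivially. So it is central in $H$, which proves (1).

Now let $\CC$ be even. The objects on which $H^\circ$ acts trivially have trivial $\pi$-action, so they form $\rep(K)$. On a subcategory $\rep(K')$ with $K'$ a finite group, $\omega$ is isomorphic to the forgetful functor. Thus $H$ acts there through a homomorphism to $K'$, which kills $H^\circ$. This proves maximality. Taking the component of a $B$-module at $e\in K$ gives $\CC_B\simeq\rep(H^\circ,\phi)$. The map $\fs\to\Lie H$ lands in $\fg$ and induces the canonical action, so it equals $\phi_\fg$. Hence $\rep(H^\circ,\phi)=\CX(A,\fg)$.
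\end{proof}

\subsection{Rigidity and small characteristic}\label{sec_rigid}

\begin{prop}\label{prop_rigid}
Let $\fg$ be linearly reductive over a separably closed field $E$. Then $\fg\simeq\fg_0\otimes E$ for a linearly reductive $\fg_0$ over $\Fpb$, unique up to isomorphism. The group $\Aut(\fg)$ is finite, and every semi-linear automorphism of $\fg$ preserves $\fg_0$.
\end{prop}

\begin{proof}
Let $W\in\ver_p^+(\Fpb)$ have the same multiplicities as $\fg$. The Lie brackets on $W$ form an affine $\Fpb$-scheme $Y$ of finite type, on which the smooth group $P=\Aut(W)$ acts. Let $y\in Y(E)$ represent $\fg$. The differential of the orbit map at $y$ is
\[
d\colon\Hom(\one,C^1(\fg,\fg))\to\Hom(\one,Z^2(\fg,\fg)).
\]
By Corollary \ref{cor_Whitehead}, it is surjective and its kernel is $\Hom(\one,\fg)=0$. So the stabilizer of $y$ is finite \'etale. Over $\bar E$, the orbit has the same dimension as the tangent space of $Y$ at each of its points, and is therefore open. Hence it contains a point $y_0\in Y(\Fpb)$.

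The transporter from $y_0$ to $y$ is a nonempty finite \'etale $E$-scheme, so it has an $E$-point. Likewise, the scheme of isomorphisms between two linearly reductive Lie algebras over $\Fpb$ is finite \'etale, and acquires no new points over $E$. Since every automorphism of $E$ preserves $\Fpb$, the remaining claims follow.
\end{proof}

\begin{prop}\label{prop_small}
A linearly reductive Lie algebra over $\bk$ is the direct sum of its minimal ideals. Each of them is simple and linearly reductive, and contains $L_3$ exactly once. For $p=5$ the only simple one is $\fs$. For $p=7$ the simple ones are $\fs$ and $\mathfrak{sl}(L_3)$. In these cases $\Aut(\fs)=1$ and $\Aut(\mathfrak{sl}(L_3))=\Zb/2$.
\end{prop}

\begin{proof}
The first assertions follow from semisimplicity of the adjoint module, vanishing of the center, and Lemma \ref{lem_subgroup}. Let $\fg$ be simple. The canonical action on $\fg$ is nonzero, so $\phi_\fg$ embeds $\fs\simeq L_3$ in $\fg$.

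Let $\eta$ be an invariant $3$-form. Contraction with $\eta$ is an injective function of $\eta$, and gives a module map $\fg\to\bigwedge^2\fg^*$. By Cartan's formula, its image consists of closed forms. Since $H^1(\fg,\one)=H^2(\fg,\one)=0$, the differential identifies the module $\fg^*$ with the closed $2$-forms. So the space of invariant $3$-forms embeds in $\Hom_\fg(\fg,\fg^*)$, which has dimension at most one by Schur's lemma. By Corollary \ref{cor_Whitehead}, $L_3$ occurs in $\fg$ exactly once.

For $p=5$ this forces $\fg=\fs$. For $p=7$ we get $\fg=\fs\oplus(V\otimes L_5)$ for a vector space $V$, with the canonical action of $\fs$. Here $\bigwedge^2L_5=L_3$ and $S^2L_5=\one$. So the rest of the bracket takes values in $\fs$ and is given by a symmetric bilinear form on $V$. A nonzero isotropic vector would give an abelian subalgebra $L_5$. Its enveloping algebra $S(L_5)$ is not semisimple, contrary to Lemma \ref{lem_subgroup}. Hence $\dim V\le1$. If $\dim V=1$, the form is nonzero and unique up to isometry. An automorphism of $\fg$ fixes $\fs$ and is an isometry of $V$, which gives the automorphism groups.

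Finally, $\fs$ and $\mathfrak{sl}(L_3)=L_3\oplus L_5$ are linearly reductive. They belong to the Verlinde categories of $\mathrm{PGL}_2$ and $\mathrm{PGL}_3$; see \cite[Section 4]{EH26}.
\end{proof}

\section{Extension of scalars and forms of categories}\label{sec_descent}

\subsection{Purely inseparable descent}

\begin{lem}\label{lem_insep}
Let $\CX$ be a central symmetric fusion category over $E$. Suppose that $A=0$ in Theorem \ref{thm_closed} for $\CX_{\bar E}$, and let $K$ be the finite group occurring there.
\begin{enumerate}[(1)]
\item Two fiber functors on $\CX$ are isomorphic if $E$ is separably closed. They are uniquely isomorphic, for any $E$, if $K$ is trivial.
\item If $E$ is separably closed, then $\CX$ has a fiber functor.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The isomorphisms are the $E$-points of the algebra $\CO(\omega_1,\omega_2)_\cl$. Over $\bar E$ it becomes $\fun(K,\bar E)$, so it is \'etale of dimension $|K|$.

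(2) There is a fiber functor $\omega$ over a finite purely inseparable extension $L/E$. After enlarging $L$, we may assume that $\CO(\omega,\omega)\simeq\prod_KS(\fg^*)$ as an algebra. The ring $R=L\otimes_EL$ is local Artinian with residue field $L$. Let $\omega_1,\omega_2$ be the two pullbacks of $\omega$ to $R$, and let
\[
\CO=\bigoplus_{X\text{ simple}}\omega_2(X)^*\otimes_R\omega_1(X)
\]
be the algebra representing the isomorphisms between them. Its multiplicity spaces are free $R$-modules, and $\CO\otimes_RL=\CO(\omega,\omega)$.

Lift the idempotent of the identity component to an idempotent $\epsilon$ of $\CO$. Then lift the generators $\fg^*$ to $\epsilon\CO$. The resulting algebra map $S(\fg^*)\otimes_LR\to\epsilon\CO$ is a map of free $R$-modules which is bijective modulo the maximal ideal. So it is an isomorphism. Since $\fg^*$ is invariantless, there is exactly one $R$-algebra map $\epsilon\CO\to R$. In other words, exactly one isomorphism $\omega_1\to\omega_2$ reduces to the identity.

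The same uniqueness holds over $L\otimes_EL\otimes_EL$, so this isomorphism satisfies the cocycle condition. Faithfully flat descent for the multiplicity spaces of the objects $\omega(X)$ now gives a fiber functor over $E$.
\end{proof}

\begin{prop}\label{prop_sep_closed}
Let $\CX$ be a central symmetric fusion category over a separably closed field $E$.
\begin{enumerate}[(1)]
\item If $\CX_{\bar E}\simeq\rep(K)$ for a finite group $K$, then $\CX\simeq\rep_E(K)$.
\item If $\CX_{\bar E}\simeq\CX(A,\bar\fg)$, then $\CX\simeq\CX(A,\fg)$ for a linearly reductive $\fg$ over $E$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Lemma \ref{lem_insep} gives a fiber functor. Its automorphism group scheme is \'etale, hence constant and equal to $K$. The induced functor $\CX\to\rep_E(K)$ becomes an equivalence over $\bar E$.

(2) The two factors over $\bar E$ correspond to fusion subcategories $\CP,\CD\subset\CX$, and $\CX\simeq\CP\boxtimes\CD$. The category $\CP$ is pointed, with group $A$ and trivial self-braidings. By \cite[Theorem 3.3]{JS93}, braided structures of this kind are classified by the quadratic form $A\to E^\times$ of self-braidings. So $\CP\simeq\vect_E[A]$. Lemma \ref{lem_insep} gives a fiber functor on $\CD$. Let $\fg$ be the Lie algebra of its automorphism group scheme. Then $\fg$ is a form of $\bar\fg$, and the induced functor $\CD\to\CD(\fg)$ becomes an equivalence over $\bar E$.
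\end{proof}

\subsection{Semi-linear actions and Galois descent}

Let $E/F$ be a finite Galois extension, and let $G$ be a finite group with a surjection $s\colon G\to\Gal(E/F)$ with kernel $K$. A \emph{semi-linear action} on a central symmetric fusion category $\CX$ over $E$ is an action by symmetric monoidal autoequivalences $T_g$ such that $T_g$ is $s(g)$-linear. A commutative algebra $B$ with a $G$-action is \emph{Galois} if $B^G=\one$ and the natural map $B\otimes B\to\prod_GB$ is an isomorphism.

The next lemma combines Galois descent \cite{EG12} with de-equivariantization \cite[Section 4.2]{DGNO10}. We identify a group with its opposite by inversion.

\begin{lem}\label{lem_Galois}
\begin{enumerate}[(1)]
\item If $B$ is a $G$-Galois algebra in a symmetric fusion category $\CC$, then $\CC\simeq(\CC_B)^G$.
\item Let $G$ act semi-linearly on $\CX$, with $|K|$ invertible in $F$. Then $\CC=\CX^G$ is a central symmetric fusion category over $F$, and $\CC_E\simeq\CX^K$. It contains a $G$-Galois algebra $B$ with $\Hom(\one,B)=E$, $\Aut(B)=G$, and $\CC_B\simeq\CX$ equivariantly. As an algebra in $\CX^K$, it is $\fun(K,E)$.
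\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $B\otimes-\colon\CC\to\CC_B$ is exact and faithful, hence comonadic. The isomorphism $B\otimes B\simeq\prod_GB$ identifies descent data with equivariant structures.

(2) Averaging over $K$ shows that $\CX^K$ is semisimple, and remains so over $\bar E$. We have $\CC=(\CX^K)^{\Gal(E/F)}$, so Galois descent gives the first two claims. Let $B=\bigoplus_gT_g(\one)$ be the image of $\one$ under the right adjoint of the forgetful functor $\CC\to\CX$. Its underlying algebra in $\CX$ is $\prod_G\one$, so it is Galois. By adjunction, $\Hom(\one,B)=E$, and the algebra endomorphisms of $B$ correspond to the algebra maps $\prod_G\one\to\one$, that is, to elements of $G$. A $B$-module is an equivariant $G$-graded object, and is determined by its component at $e$. The description in $\CX^K$ is obtained by keeping the components indexed by $K$.
\end{proof}

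Let $E'/F$ be a finite Galois extension containing $E$. The group $G'=G\times_{\Gal(E/F)}\Gal(E'/F)$ acts semi-linearly on $\CX_{E'}$, and $(\CX_{E'})^{G'}\simeq\CX^G$ by Galois descent. This replaces $B$ by $B\otimes_EE'$. We refer to this operation as \emph{enlarging $E$}.

\section{Representations of Galois-graded groups}\label{sec_data}

\subsection{Semi-linear equivalences}

For a finite abelian $p$-group $A$ and a field $E$ of characteristic $p$, put $M_A(E)=\Ext^1_\Zb(A,E^\times)$. For $A=\Zb/p^n$ this is $E^\times/(E^\times)^{p^n}$. Hence $M_A(E)$ is a $p$-group which vanishes for perfect $E$, and $M_A(F_s)$ is the union of the $M_A(E)$ over the finite Galois extensions $E/F$. Note also that $\Hom(A,E^\times)=0$.

\begin{prop}\label{prop_equivalences}
Let $\sigma\in\Aut(E)$. A $\sigma$-linear symmetric monoidal equivalence $\CX(A,\fg)\to\CX(A',\fg')$ has no nontrivial monoidal automorphisms. The isomorphism classes of such equivalences correspond to triples $(m,u,\theta)$, where $m\in M_{A'}(E)$, $u\colon A\to A'$ is an isomorphism, and $\theta\colon\fg\to\fg'$ is a $\sigma$-linear isomorphism. Composition is given by
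\[
(m',u',\theta')\circ(m,u,\theta)=\bigl(m'+(u',\sigma')_*m,\ u'u,\ \theta'\theta\bigr).
\]
\end{prop}

\begin{proof}
A monoidal automorphism of the identity gives an $E$-point of the connected group scheme $D(A)\times\exp\fg$, so it is trivial.

We claim that an equivalence preserves the two factors. This can be checked over $\bar E$. An invertible object of $\CD(\fg)$ has underlying object $\one$, and $\fg$ acts on it by a morphism $\fg\to\one$, which is zero. So $\vect[A]$ is the subcategory spanned by the invertible objects. Next, a nontrivial grading of $\CD(\fg)$ by an abelian group $U$ would give a nontrivial $\bar E[U]$-point of $\exp\fg$. There is none, because $\fg$ is invariantless. So $\CD(\fg)$ is the trivial component of the universal grading. This proves the claim, and the equivalence is the product of its two restrictions.

On $\vect_E[A]$, it is given by $u$ and a symmetric $2$-cocycle with values in $E^\times$, up to coboundaries. The class of this cocycle is $m$. On $\CD(\fg)$, Lemma \ref{lem_insep}(1) shows that it is compatible with the forgetful functors in a unique way. So it induces a $\sigma$-linear isomorphism of their automorphism group schemes. The differential of this isomorphism is $\theta$, and the restriction is transport of modules along $\theta$. Conversely, every triple defines an equivalence, and the composition rule is read off from the cocycles.
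\end{proof}

Consequently, a semi-linear action of a finite group on $\CX(A,\fg)$ is the same as a homomorphism to the group of triples which lifts $s$. There are no higher coherence data.

\subsection{Symmetry data and their categories}

Fix $F$ and $\Gamma=\Gal(F_s/F)$. All homomorphisms, actions and cocycles of profinite groups are continuous, and the objects acted on are discrete.

\begin{defn}\label{defn_datum}
A \emph{symmetry datum} over $F$ is a tuple $\fd=(G,z,s,A,\alpha,\fg)$ where
\begin{enumerate}[(1)]
\item $s\colon G\to\Gamma$ is a surjection of profinite groups whose kernel $K$ is finite, of order invertible in $F$;
\item $A$ is a finite abelian $p$-group with a $G$-action, and $A=0$ if $p=0$;
\item $\alpha\in H^1(G,M_A(F_s))$, where $G$ acts on $F_s^\times$ through $s$;
\item $\fg$ is a linearly reductive Lie algebra in $\ver_p^+(F_s)$, on which $G$ acts by Lie algebra automorphisms, with $g$ acting $s(g)$-linearly;
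\item $z\in K$ is central in $G$, satisfies $z^2=e$, and acts trivially on $A$ and $\fg$.
\end{enumerate}
An \emph{isomorphism} $\fd\to\fd'$ consists of an isomorphism $f\colon G\to G'$ with $s'f=s$ and $f(z)=z'$, together with $f$-equivariant isomorphisms $A\to A'$ and $\fg\to\fg'$. The latter is $F_s$-linear, and we require that $\alpha$ be carried to $\alpha'$.
\end{defn}

Choose a cocycle $c$ representing $\alpha$. Choose an open normal subgroup $N\subset G$ with $N\cap K=1$, and let $E$ be the fixed field of $s(N)$. Take $N$ so small that it acts trivially on $A$, that $c|_N=0$, and that $c$ takes values in $M_A(E)$. Since $N\simeq\Gal(F_s/E)$, the invariants $\fg^N$ are an $E$-form of $\fg$. The finite group $G_E=G/N$ is an extension of $\Gal(E/F)$ by $K$, and
\begin{equation}\label{eq_pullback}
G\simeq G_E\times_{\Gal(E/F)}\Gamma.
\end{equation}
By Proposition \ref{prop_equivalences}, the homomorphism $g\mapsto(c(g),g|_A,g|_{\fg^N})$ defines a semi-linear action of $G_E$ on $\CX=\CX(A,\fg^N)$. Put
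\[
\CC^\ev(\fd)=\CX^{G_E}.
\]
By Lemma \ref{lem_Galois}, this is a central symmetric fusion category over $F$. It is even, since over $\bar F$ it has a forgetful functor to $\ver_p^+$. It does not depend on $z$. Shrinking $N$ enlarges $E$, and changing $c$ by a coboundary conjugates the action. So it is independent of our choices up to equivalence.

\begin{lem}\label{lem_central}
Let $B\in\CC^\ev(\fd)$ be the Galois algebra of Lemma \ref{lem_Galois}. Then $\zeta\mapsto\zeta_B$ is a bijection from the monoidal automorphisms $\zeta$ of the identity functor with $\zeta^2=1$ to the elements $z$ allowed in Definition \ref{defn_datum}(5).
\end{lem}

\begin{proof}
By naturality, $\zeta_B\in\Aut(B)=G_E$ is central and acts trivially on $\Hom(\one,B)=E$. So it is an element $z\in K$, central in $G$ by \eqref{eq_pullback}. Evaluating $\zeta$ on $B$-modules gives a monoidal isomorphism between $T_z$ and the identity of $\CX$. Hence $z$ acts trivially on $A$ and $\fg$. If $z=e$, this isomorphism is an automorphism of $\mathrm{id}_\CX$, and is trivial by Proposition \ref{prop_equivalences}. Then $\zeta$ is trivial on every $B\otimes Y$, and so on every $Y$. This proves injectivity.

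Conversely, let $z\ne e$ be allowed. Then $p\ne2$, and $2c(z)=c(z^2)=0$ gives $c(z)=0$. So there is a unique monoidal isomorphism $\mathrm{id}_\CX\simeq T_z$. For an equivariant object $Y$, compose it with the structure map $T_zY\to Y$. Since $z$ is central and monoidal isomorphisms between the functors involved are unique, this is an equivariant automorphism $\zeta_Y$. It is natural and monoidal, and $\zeta^2=1$ and $\zeta_B=z$.
\end{proof}

Let $\zeta$ be a monoidal automorphism of the identity of a symmetric fusion category $\CC$, with $\zeta^2=1$. It acts on each simple object by a sign. Let $\CC^\zeta$ be the same monoidal category, with the braiding of two simple objects negated when both signs are $-1$.

\begin{defn}
We put $\CC(\fd)=\CC^\ev(\fd)^\zeta$, where $\zeta$ corresponds to $z$ under Lemma \ref{lem_central}.
\end{defn}

\begin{expl}\label{expl_srep}
Let $A=0$ and $\fg=0$. An object of $\CC(\fd)$ is a finite-dimensional $E$-vector space with a semi-linear action of $G_E$. The braiding is that of super vector spaces, for the grading by the eigenvalues of $z$. This is the category $\srep_{E/F}(G_E,z,s)$.
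\end{expl}

\section{Symmetric fusion categories over arbitrary fields}\label{sec_main}

\subsection{Parity and the canonical algebra}

\begin{lem}\label{lem_parity}
Up to equivalence, central symmetric fusion categories over $F$ correspond bijectively to pairs $(\CC,\zeta)$, where $\CC$ is even and $\zeta$ is a monoidal automorphism of $\mathrm{id}_\CC$ with $\zeta^2=1$. The pair $(\CC,\zeta)$ corresponds to $\CC^\zeta$.
\end{lem}

\begin{proof}
For $p=2$ there is nothing to prove. Otherwise, let $\CC'$ be any central category, and consider the parity $\zeta$ of $\CC'_{\bar F}$ from Theorem \ref{thm_closed}(1). By the uniqueness of fiber functors, it is preserved by linear equivalences and by $\Aut(\bar F/F)$. For a simple object $X\in\CC'$, the simple summands of $X_{\bar F}$ are conjugate, so they have the same parity. Hence $\zeta$ is defined over $F$.

Twisting by any involution replaces the fiber functor $\omega$ by the functor which sends a simple object $X$ to $\omega(X)$ or to its tensor product with the odd line, according to the sign of $X$. So $(\CC')^\zeta$ is even. For the same reason, if $\CC$ is even, then the parity of $\CC^\zeta$ is $\zeta$. These constructions are mutually inverse.
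\end{proof}

Now let $\CC$ be even. Let $\CE\subset\CC_{F_s}$ be the fusion subcategory which becomes the subcategory $\rep(K)$ of Theorem \ref{thm_closed}(2) over $\bar F$. By maximality, it is preserved by all linear and semi-linear equivalences. Proposition \ref{prop_sep_closed}(1) gives $\CE\simeq\rep_{F_s}(K)$. We call
\[
B_s=\fun(K,F_s)\in\CC_{F_s}
\]
the \emph{canonical algebra}. It is the image of $\one$ under the right adjoint of a fiber functor $\CE\to\vect$, and all these fiber functors are isomorphic by Lemma \ref{lem_insep}(1). So equivalences preserve $B_s$ up to isomorphism. In particular, $B_s$ is isomorphic to each of its $\Gamma$-conjugates.

\subsection{The classification}

\begin{prop}\label{prop_existence}
Every even central symmetric fusion category $\CC$ over $F$ is equivalent to $\CC^\ev(\fd)$ for some symmetry datum $\fd$.
\end{prop}

\begin{proof}
Choose a finite Galois extension $E/F$ over which $B_s$ and its $K$-action are defined, giving an algebra $B\in\CC_E$. Only finitely many conjugates of $B$ occur. So, after extending $E$, we may assume that $B$ is isomorphic to all its $\Gal(E/F)$-conjugates ${}^\sigma B$. The algebra $B$ is $K$-Galois in $\CC_E$, with automorphism group $K$ and $\Hom(\one,B)=E$.

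Regard $B$ as an algebra in $\CC$, and let $G_E$ be its automorphism group. Our choice of $E$ gives an exact sequence
\[
1\to K\to G_E\to\Gal(E/F)\to1.
\]
We have $B^{G_E}=\one$ and $B\otimes B\simeq\prod_\sigma B\otimes_E{}^\sigma B\simeq\prod_{G_E}B$. So $B$ is $G_E$-Galois, and $\CC\simeq(\CC_B)^{G_E}$ by Lemma \ref{lem_Galois}(1). The action on $\CC_B$ is semi-linear.

By Theorem \ref{thm_closed}(2), the $E$-linear category $\CC_B$ becomes $\CX(A,\bar\fg)$ over $\bar F$. By Proposition \ref{prop_sep_closed}(2), it already has this form over $F_s$. After enlarging $E$, we may therefore assume that $\CC_B=\CX(A,\fg_E)$ for a Lie algebra $\fg_E$ over $E$.

By Proposition \ref{prop_equivalences}, the action is a homomorphism $g\mapsto(c(g),u_g,\theta_g)$. Here $u$ is an action on $A$, $\theta$ is a semi-linear action on $\fg_E$, and $c$ is a $1$-cocycle with values in $M_A(E)$. Define $G$ by \eqref{eq_pullback}. Put $\fg=\fg_E\otimes_EF_s$ and $z=e$, and let $\alpha$ be the inflation of the class of $c$. This is the required datum.
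\end{proof}

\begin{prop}\label{prop_uniqueness}
Let $\fd,\fd'$ be symmetry data, and let $\zeta,\zeta'$ correspond to $z,z'$. The pairs $(\CC^\ev(\fd),\zeta)$ and $(\CC^\ev(\fd'),\zeta')$ are equivalent if and only if $\fd\simeq\fd'$.
\end{prop}

\begin{proof}
An isomorphism of data is defined over a sufficiently large $E$. It identifies the two actions up to a coboundary, that is, up to conjugation by an autoequivalence. So it gives an equivalence of pairs.

For the converse, we first locate the canonical algebra of $\CC^\ev(\fd)$. Since $M_A(\bar F)=0$, extension of scalars to $\bar F$ gives
\[
\CX(A,\fg_{\bar F})^K\simeq\rep\bigl((D(A)\times\exp\fg_{\bar F})\rtimes K,\phi\bigr).
\]
By Theorem \ref{thm_reconstruction}, the group $K$ of the datum is therefore the group $K$ of Theorem \ref{thm_closed}. The last statement of Lemma \ref{lem_Galois}(2) shows that the Galois algebra $B$ satisfies $B\otimes_EF_s\simeq B_s$.

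Let $\Phi$ be an equivalence of pairs. Present both categories over the same field $E$, with Galois algebras $B$ and $B'$. Since $\Phi$ preserves canonical algebras, after enlarging $E$ there is an isomorphism $\Phi(B)\simeq B'$ of $E$-algebras. It induces an isomorphism
\[
f\colon G_E=\Aut(B)\to\Aut(B')=G'_E
\]
over $\Gal(E/F)$, which sends $z=\zeta_B$ to $z'=\zeta'_{B'}$. It also induces an $f$-equivariant $E$-linear equivalence between the categories of $B$-modules and $B'$-modules. Let $(m,u,\theta)$ be its triple in Proposition \ref{prop_equivalences}. Equivariance says that $u$ and $\theta$ are $f$-equivariant and that
\[
c'(f(g))=u_*c(g)+m-f(g)\cdot m\qquad(g\in G_E).
\]
Extend $f$ to $G$ by \eqref{eq_pullback}, and extend $\theta$ to $F_s$. Then $(f,u,\theta)$ is an isomorphism $\fd\to\fd'$.
\end{proof}

Lemmas \ref{lem_central} and \ref{lem_parity} and Propositions \ref{prop_existence} and \ref{prop_uniqueness} together give our main result.

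\begin{thm}\label{thm_main}
Let $F$ be any field. Every central symmetric fusion category over $F$ is equivalent to $\CC(\fd)$ for a symmetry datum $\fd$ over $F$, which is unique up to isomorphism. In particular, every symmetric fusion category over a field $\bk$ has this form for a finite separable extension $F/\bk$.
\end{thm}

\subsection{Characteristic zero}

In characteristic zero, $A$, $\alpha$ and $\fg$ vanish. With Example \ref{expl_srep} we obtain the following.

\begin{cor}\label{cor_zero}
Every symmetric fusion category over a field $\bk$ of characteristic zero is equivalent to $\srep_{E/F}(G,z,s)$. Here $F/\bk$ is finite, $E/F$ is finite Galois, $G$ is finite and $s\colon G\to\Gal(E/F)$ is surjective. Two such categories are $F$-linearly equivalent if and only if the extensions $G\times_{\Gal(E/F)}\Gamma$ of $\Gamma$ are isomorphic by a map which preserves $z$.
\end{cor}

The field $E$ is not an invariant, since $\srep_{E/F}(\Gal(E/F),e,\mathrm{id})\simeq\vect_F$ for every $E$. Requiring $E$ to be minimal does not help.

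\begin{expl}\label{expl_nonunique}
Let $F=\Qb$ and $E=\Qb(\sqrt a)$, and take $G=\Zb/4$ with $z=e$ and $s$ surjective. The pullback of $G$ is a central extension of $\Gamma$ by $\Zb/2$. Its class in $H^2(\Gamma,\Zb/2)=\Br(\Qb)[2]$ is the quaternion symbol $(a,a)=(a,-1)$. Since $2$ is a norm from $\Qb(\mathrm i)$, we have $(-2,-1)=(-1,-1)\ne0$. So $E=\Qb(\mathrm i)$ and $E=\Qb(\sqrt{-2})$ give equivalent categories. The extension does not split, so this category has no presentation with $E=\Qb$.
\end{expl}

\subsection{Positive characteristic}

Over a perfect field, $M_A(F_s)=0$ and the class $\alpha$ can be dropped. In general it cannot.

\begin{expl}
Take $G=\Gamma$, $\fg=0$, and $A=\Zb/p$ with trivial action. The exact sequence
\[
1\to F_s^\times\xrightarrow{\ p\ }F_s^\times\to M_A(F_s)\to1
\]
and Hilbert's Theorem 90 give $H^1(\Gamma,M_A(F_s))\simeq\Br(F)[p]$. So these categories are classified by the orbits of $\Fp^\times$ on $\Br(F)[p]$. For $F=\Fp(\!(t)\!)$ there are exactly two of them.
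\end{expl}

\begin{cor}\label{cor_small}
Central symmetric fusion categories over a field $F$ of characteristic $p\le7$ are classified by the isomorphism classes of the following tuples, where $G,z,s,A,\alpha$ are as in Definition \ref{defn_datum}.
\begin{enumerate}[(1)]
\item For $p=0$: triples $(G,z,s)$.
\item For $p=2,3$: tuples $(G,z,s,A,\alpha)$, where necessarily $z=e$ if $p=2$.
\item For $p=5$: tuples $(G,z,s,A,\alpha,I)$, where $I$ is a finite $G$-set.
\item For $p=7$: tuples $(G,z,s,A,\alpha,I,J)$, where $I$ and $J$ are finite $G$-sets and $J$ carries a fixed-point-free $G$-equivariant involution.
\end{enumerate}
In (3) and (4), $z$ is required to act trivially on the $G$-sets.
\end{cor}

\begin{proof}
For $p\le3$ we have $\fg=0$. For $p=5,7$, Propositions \ref{prop_rigid} and \ref{prop_small} give $\fg\simeq\fs^{\oplus a}\oplus\mathfrak{sl}(L_3)^{\oplus b}$, with $b=0$ if $p=5$. This Lie algebra and all its automorphisms are defined over $\Fp$. So a semi-linear action of $G$ is a homomorphism to $\Aut(\fg)=S_a\times(\Zb/2\wr S_b)$, and isomorphic actions correspond to conjugate homomorphisms. Such a homomorphism is an action on a set $I$ of size $a$ and on a set $J$ of size $2b$ with a fixed-point-free involution.
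\end{proof}

\begin{rem}
For $p\ge11$, Propositions \ref{prop_rigid} and \ref{prop_small} show that the entry $\fg$ is a direct sum of simple linearly reductive Lie algebras over $\Fpb$, with an action of $G$ which is semi-linear over $\Fpb$. Listing these simple Lie algebras and their finite automorphism groups is the only step needed to make Theorem \ref{thm_main} equally explicit. This problem depends on $p$ but not on $F$, and we leave it open.
\end{rem}

\begin{thebibliography}{DGNO10}
\small
\bibitem[AOV08]{AOV08} D.~Abramovich, M.~Olsson, A.~Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008).
\bibitem[CE48]{CE48} C.~Chevalley, S.~Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. 63 (1948).
\bibitem[CEO24a]{CEO24a} K.~Coulembier, P.~Etingof, V.~Ostrik, \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, Pure Appl. Math. Q. 20 (2024); arXiv:2301.09804.
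\bibitem[CEO24b]{CEO24b} K.~Coulembier, P.~Etingof, V.~Ostrik, \emph{Incompressible tensor categories}, Adv. Math. 457 (2024).
\bibitem[Del90]{Del90} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem[Del02]{Del02} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).
\bibitem[DG70]{DG70} M.~Demazure, P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.
\bibitem[DGNO10]{DGNO10} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010).
\bibitem[EG12]{EG12} P.~Etingof, S.~Gelaki, \emph{Descent and forms of tensor categories}, Int. Math. Res. Not. (2012).
\bibitem[EH26]{EH26} P.~Etingof, S.~Hu, \emph{Chevalley--Eilenberg cohomology of linearly reductive Lie algebras in the Verlinde category}, arXiv:2608.01576.
\bibitem[EO04]{EO04} P.~Etingof, V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).
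\bibitem[EOV17]{EOV17} P.~Etingof, V.~Ostrik, S.~Venkatesh, \emph{Computations in symmetric fusion categories in characteristic $p$}, Int. Math. Res. Not. (2017); arXiv:1512.02309.
\bibitem[Eti18]{Eti18} P.~Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}, Adv. Math. 327 (2018).
\bibitem[HXZ26]{HXZ26} M.~Huang, H.~Xu, Z.-H.~Zhang, \emph{Classification of symmetric fusion categories over $\Rb$}, arXiv:2608.04940.
\bibitem[JS93]{JS93} A.~Joyal, R.~Street, \emph{Braided tensor categories}, Adv. Math. 102 (1993).
\bibitem[LR87]{LR87} R.~P.~Langlands, M.~Rapoport, \emph{Shimuravariet\"aten und Gerben}, J. Reine Angew. Math. 378 (1987).
\bibitem[Mas12]{Mas12} A.~Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes}, Transform. Groups 17 (2012).
\bibitem[New26]{New26} J.~Newton, \emph{Small Lie algebras in the Verlinde category}, arXiv:2608.10585.
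\bibitem[Ost20]{Ost20} V.~Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. 26 (2020); arXiv:1503.01492.
\bibitem[Ven22]{Ven22} S.~Venkatesh, \emph{Representations of general linear groups in the Verlinde category}, arXiv:2203.03158.
\end{thebibliography}

\end{document}
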